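\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

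\begin{document}

\title[Superquadratic Hamiltonians in arbitrary domains]{Global regularity of weak subsolutions\\ of elliptic equations with superquadratic Hamiltonian in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak subsolutions of possibly degenerate second order equations with a superquadratic gradient term and data in $L^q$, in an arbitrary bounded domain. We determine their optimal modulus of continuity, up to multiplicative constants, in terms of a capacitary distance to the boundary. This gives a necessary and sufficient condition on the domain for the global H\"older estimate of Dall'Aglio and Porretta, in the whole range of $q$. The condition is necessary even when the principal part is the Laplacian.
\end{abstract}

\maketitle

\section{Introduction and main results}

A first order term with superquadratic growth in the gradient produces regularity without any help from ellipticity. Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} showed that, in a regular domain, it makes viscosity subsolutions H\"older continuous up to the boundary; see also \cite{Ba}. The divergence form counterpart is due to Dall'Aglio and Porretta \cite{DP}. They considered the distributional inequality
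\begin{equation}\label{ineq}
\la u+|\D u|^p\le \dive\big(a(x,u,\D u)\big)+f(x)\qquad\text{in }\Om,
\end{equation}
where $\Om\subset\R^N$, $N\ge2$, is a bounded domain (a connected open set), $a$ is a Carath\'eodory function such that
\begin{equation}\label{growth}
|a(x,s,\xi)|\le\beta(1+|\xi|),
\end{equation}
and $f\in L^q(\Om)$, with
\begin{equation}\label{range}
p>2,\qquad 1\le q<\infty,\qquad q>\frac Np .
\end{equation}
Their main result \cite[Theorem 1.1]{DP} assumes that $\la\ge0$, that $\la u^-\in L^q(\Om)$, and that $\Om$ is Lipschitz and satisfies the uniform interior sphere condition. It states that $u$ is H\"older continuous in $\overline\Om$ with exponent
\[
\al=\min\Big(1-\frac N{pq},\ \al_0\Big),\qquad \al_0=\frac{p-2}{p-1}.
\]
This exponent cannot be improved \cite[Remark 3.2]{DP}.

Under the same assumptions on $\Om$, Goffi \cite{Go} extended the theorem to operators of $m$-Laplace type and to Morrey data, and Cirant and Verzini \cite{CV} used it to obtain better interior exponents for strong solutions of uniformly elliptic equations. The assumptions on $\Om$ can be relaxed by combining the interior estimate of \cite{DP} with a theorem of Gehring and Martio \cite{GM}: it is enough that any two points $x,y$ be joined by a curve $\gamma\subset\Om$ with
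\begin{equation}\label{GM}
\int_\gamma\dist(z,\partial\Om)^{\al-1}\,ds\le L|x-y|^\al .
\end{equation}
This argument uses \eqref{ineq} only in balls contained in $\Om$, and \eqref{GM} is not necessary (see Remark \ref{holes}).

The purpose of this paper is to find exactly the domains in which the theorem of \cite{DP} holds, and to find what replaces it in all other domains. The answer involves the capacity of exponent $p'=\frac p{p-1}\in(1,2)$, whose role in the solvability of equations with the term $|\D u|^p$ is known from \cite{HMV}. For a compact set $E$, let
\[
\capa(E)=\inf\Big\{\int_{\R^N}|\D\psi|^{p'}:\ \psi\in C_c^\infty(\R^N),\ \psi\ge1\text{ near }E\Big\}.
\]
Following Maz'ya \cite{Ma}, we define the \emph{capacitary distance} of $z\in\Om$ to the boundary by
\begin{equation}\label{delta}
\delta(z)=\inf\big\{r>0:\ \capa(\overline B_r(z)\setminus\Om)\ge\kappa\,r^{N-p'}\big\}.
\end{equation}
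Here $\kappa$ is any fixed number in $(0,\kappa_0]$, where $\kappa_0=\kappa_0(N,p)$ is chosen in Lemma \ref{median}. We denote by $\Gamma(x,y,t)$ the family of all curves $\gamma\subset\Om$ from $x$ to $y$ such that
\[
\int_\gamma\delta^{-\frac1{p-1}}\,ds\le t .
\]
Recall that the modulus $\Mod_{pq}\Gamma$ of a family of curves is the infimum of $\int_\Om h^{pq}$ over the Borel functions $h\ge0$ such that $\int_\gamma h\,ds\ge1$ for every $\gamma\in\Gamma$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Om$ be any bounded domain, assume \eqref{range}, and let $0\le\theta\le\al$. The following statements are equivalent.
\begin{itemize}
\item[(a)] For every $a$ satisfying \eqref{growth}, every $\la\in\R$ and every $f\in L^q(\Om)$, each subsolution $u\in W^{1,p}_{\rm loc}(\Om)$ of \eqref{ineq} is bounded and satisfies
\begin{equation}\label{holder}
|u(x)-u(y)|\le K|x-y|^\theta\qquad\forall x,y\in\Om,
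\end{equation}
where $K$ depends only on $p,q,N,\beta,\theta,\Om$ and $\|(f-\la u)^+\|_{L^q(\Om)}$.
\item[(b)] For every $f\in L^q(\Om)$, each $u\in W^{1,p}_{\rm loc}(\Om)$ such that
\begin{equation}\label{lap}
-\Delta u+|\D u|^p\le f\qquad\text{in }\Om
\end{equation}
satisfies \eqref{holder} for some finite $K$.
\item[(c)] There is $L>0$ such that, for all distinct $x,y\in\Om$,
\[
\Mod_{pq}\Gamma\big(x,y,L|x-y|^\theta\big)\ge\big(L|x-y|^\theta\big)^{-pq}.
\]
\end{itemize}
If $q\ge N/p'$, it is enough to take $f=0$ in {\rm(b)}, and the statements are also equivalent to the following one.
\begin{itemize}
\item[(d)] There is $L>0$ such that any two points $x,y\in\Om$ are joined by a curve $\gamma\subset\Om$ with
\[
\int_\gamma\delta^{-\frac1{p-1}}\,ds\le L|x-y|^\theta .
\]
\end{itemize}
\end{theorem}

For $\theta>0$, \eqref{holder} extends to $\overline\Om$, and for $\la\ge0$ we have $(f-\la u)^+\le f^++\la u^-$. Hence the case $\theta=\al$ characterizes the domains in which the conclusion of \cite[Theorem 1.1]{DP} holds, and it shows that the hypothesis $\la u^-\in L^q(\Om)$ is then automatic. The case $\theta=0$ characterizes the domains in which all subsolutions are bounded. The modulus in (c) reflects the fact that (a), with $a=0$, contains the Morrey embedding of $W^{1,pq}(\Om)$. In a simply connected plane domain, and for $q\ge2/p'$, the theorem of \cite{DP} turns out to hold if and only if $\Om$ is a $W^{1,p}$-extension domain (Corollary \ref{plane}).

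Theorem \ref{main} follows from a two-sided estimate which is valid in every bounded domain. For a Borel function $g\ge0$, set
\[
d_g(x,y)=|x-y|^{\al_0}+\inf_\gamma\int_\gamma\big(\delta^{-\frac1{p-1}}+g\big)\,ds ,
\]
where the infimum is taken over the curves $\gamma\subset\Om$ from $x$ to $y$.

\begin{theorem}\label{two}
Let $\Om$ be any bounded domain, and assume \eqref{growth} and \eqref{range}.
\begin{itemize}
\item[(i)] Let $u$ be a subsolution of \eqref{ineq} such that $F=1+2(f-\la u)^+\in L^q(\Om)$. Then there is a Borel function $g\ge0$ such that
\[
\|g\|_{pq}\le C\|F\|_q^{1/p},\qquad |u(x)-u(y)|\le C\,d_g(x,y)\quad\forall x,y\in\Om,
\]
where $C=C(N,p,q,\beta)$. If $q\ge N/p'$, one can take $g=0$, with $C$ depending also on $\|F\|_{N/p'}$.
\item[(ii)] Conversely, for every Borel function $g\ge0$ in $L^{pq}(\Om)$ and all $x,y\in\Om$, there is a subsolution $u$ of \eqref{lap} with $f=g^p$ such that
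\[
|u(x)-u(y)|\ge c\,d_g(x,y),\qquad c=c(N,p,\kappa)>0 .
\]
\end{itemize}
\end{theorem}

The largest increment of a subsolution between two points is often regarded as a distance, see for instance \cite{AT}. Theorem \ref{two} identifies its symmetrization up to constants.

Part (i) is proved in Section 3. We use \eqref{ineq} in balls that cross the boundary, provided the part outside $\Om$ has small capacity. Such balls need not form a chain along a given curve, so we replace the usual chaining by a cancellation between truncated increments at consecutive scales. Part (ii) is proved in Section 4 by the convex duality familiar in stochastic control \cite{FV}. It uses an estimate for the adjoint equation and the Hardy inequality with weight $\delta^{-p'}$. Hardy inequalities of this kind were asked for in \cite[Problem 8]{Ma} and recently established in \cite{CXYYZ,CFXYYZ}, see also \cite{Ha}; we include a short proof of the version we need. Section 5 contains the proof of Theorem \ref{main} and some examples.

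\section{Notation}

Throughout the paper, $\Om$ is a bounded domain and \eqref{growth}, \eqref{range} hold. Functions on $\Om$ are extended by zero. Curves are rectifiable and parametrized by arc length. We denote by $M$ the Hardy--Littlewood maximal operator. We often use the identities
\[
\frac{p'}p=p'-1=\frac1{p-1}=1-\al_0 .
\]

\begin{definition}
A function $u\in W^{1,p}_{\rm loc}(\Om)$ is a subsolution of \eqref{ineq} if
\begin{equation}\label{weak}
\int_\Om a(x,u,\D u)\cdot\D\varphi+\int_\Om\big(\la u+|\D u|^p\big)\varphi\le\int_\Om f\varphi
\end{equation}
for every nonnegative $\varphi\in C_c^\infty(\Om)$.
\end{definition}

By mollification, \eqref{weak} holds for all nonnegative $\varphi\in W^{1,p}(\Om)\cap L^\infty(\Om)$ with compact support.

\begin{definition}
Given $A\ge1$ and a measurable $F\ge0$, we denote by $\cH(A,F)$ the set of $u\in W^{1,p}_{\rm loc}(\Om)$ such that
\begin{equation}\label{H}
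\int_\Om|\D u|^p\phi^{p'}\le A\int_\Om|\D\phi|^{p'}+\int_\Om F\phi^{p'}
\end{equation}
for every Lipschitz function $\phi\ge0$ with compact support in $\Om$.
\end{definition}

For a compact set $E\subset\Om$, let $\capa_\Om(E)$ be the infimum of $\int|\D\phi|^{p'}$ over those $\phi$ as above which satisfy $\phi\le1$ in $\Om$ and $\phi=1$ on $E$. Taking maxima of such functions shows that $\capa_\Om$ is subadditive.

We require $\kappa_0\le\min(1,\capa(\overline B_1))$. Since a closed ball and its boundary have the same capacity,
\[
\dist(z,\partial\Om)\le\delta(z)\le\diam\Om .
\]
Capacity is continuous along decreasing sequences of compact sets. Hence the infimum in \eqref{delta} is attained, and $\delta$ is lower semicontinuous.

Given a measurable function $u$, we choose for each ball $B\subset\R^N$ a median $\med(B)$ of $u$. This means that each of the sets $\{u\ge\med(B)\}$ and $\{u\le\med(B)\}$ covers at least half of $B$. We set
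\[
\osc(z,r)=\sup|\med(B')-\med(B'')|,
\]
the supremum being taken over all balls $B',B''\subset B_{r/2}(z)$ of radius at least $r/12$.

\section{Local and global continuity estimates}

The differential inequality enters only through the next lemma. Its first part is the test function argument of \cite{DP,Go}.

\begin{lemma}\label{energy}
There is $A=A(p,\beta)$ such that every subsolution $u$ of \eqref{ineq} satisfies
\[
u\in\cH\big(A,\,1+2(f-\la u)^+\big),\qquad \Phi(u)\in\cH\big(A,\,A+2|\la|+2f^+\big),
\]
where $\Phi(s)=\int_0^s(1+t^2)^{-\frac1{2p}}dt$ is a homeomorphism of $\R$.
\end{lemma}

\begin{proof}
Young's inequality gives
\begin{equation}\label{young}
\beta p'(1+|\D u|)\phi^{p'-1}|\D\phi|\le\tfrac14(1+|\D u|^p)\phi^{p'}+C|\D\phi|^{p'} .
\end{equation}
The first assertion follows by taking $\varphi=\phi^{p'}$ in \eqref{weak}.

For the second, take $\varphi=\chi(u)\phi^{p'}$ with $\chi(s)=(1+s^2)^{-1/2}$. We have $|\chi'|\le\chi\le1$ and $|s|\chi(s)\le1$. Moreover $\beta(1+t)t\le\frac14t^p+C$ for $t\ge0$, since $p>2$. Together with \eqref{young}, this yields
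\[
\frac12\int\chi(u)|\D u|^p\phi^{p'}\le C\int|\D\phi|^{p'}+\int(C+|\la|+f^+)\phi^{p'} .
\]
It remains to note that $\chi(u)|\D u|^p=|\D\Phi(u)|^p$.
\end{proof}

Let $u\in\cH(A,F)$ with $F\in L^q(\Om)$. If $B_{2r}\subset\Om$, a cut-off function in \eqref{H} gives
\begin{equation}\label{morrey}
\int_{B_r}|\D u|^p\le CAr^{N-p'}+C\|F\|_q\,r^{N-\frac Nq}.
\end{equation}
As in \cite{DP}, Morrey's lemma \cite[Theorem 7.19]{GT} shows that $u$ is locally $\al$-H\"older continuous. If $u$ vanishes at a given point, its $W^{1,p}$ and $C^{0,\al}$ norms on each compact subset are bounded in terms of $A$ and $\|F\|_q$. We always use the continuous representative.

We now turn to balls which need not be contained in $\Om$.

\begin{lemma}\label{median}
There is $\kappa_0(N,p)>0$ such that the following holds for $\kappa\le\kappa_0$. Let $u\in\cH(A,F)$ with $F\in L^q(\Om)$. Then, for $z\in\Om$ and $r<\delta(z)$,
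\begin{equation}\label{osc1}
\osc(z,r)\le Cr^{\al_0}+Cr\Big(r^{-N}\int_{B_r(z)}F\Big)^{1/p}.
\end{equation}
Moreover, there is a Borel function $g\ge0$ with $\|g\|_{pq}\le C\|F\|_q^{1/p}$ such that
\begin{equation}\label{osc2}
\osc(z,r)\le C\big(r^{\al_0}+r\,g(z)\big)\qquad\forall z\in\Om,\ r<\delta(z).
\end{equation}
Here $C=C(N,p,q,A)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $B=B_{r/2}(z)$. Since $r<\delta(z)$, there is $\psi\in C_c^\infty(\R^N)$ with $\psi\ge1$ near $\overline B_r(z)\setminus\Om$ and $\int|\D\psi|^{p'}<\kappa r^{N-p'}$. The set $E=\overline B\cap\{\psi\le\frac12\}$ is a compact subset of $\Om$. We claim that
\begin{equation}\label{claim}
\osc(z,r)\le Cr^{1-N}\int_E|\D u| .
\end{equation}
We use the standard inequality, valid for Borel functions $h\ge0$,
\begin{equation}\label{segment}
\frac1{|B|^2}\int_B\int_B\Big(\int_{[w,w']}h\,ds\Big)dw\,dw'\le C_Nr^{1-N}\int_Bh .
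\end{equation}
If the segment $[w,w']$ is not contained in $E$, then $|\psi(w)|+\int_{[w,w']}|\D\psi|\,ds>\frac12$. By \eqref{segment} and the inequalities of H\"older and Sobolev, the proportion of such pairs in $B\times B$ is at most
\[
Cr^{-N}\int_B|\psi|+Cr^{1-N}\int_B|\D\psi|\le C_1\kappa^{1/p'},\qquad C_1=C_1(N,p).
\]
Let $B',B''\subset B$ have radii at least $r/12$. The pairs $(w,w')\in B'\times B''$ with $u(w)\le\med(B')$ and $u(w')\ge\med(B'')$ make up a proportion at least $c_N=\frac14\,6^{-2N}$ of $B\times B$. We choose $\kappa_0$ so that $C_1\kappa_0^{1/p'}\le c_N/2$. Then, for a proportion at least $c_N/2$ of all pairs,
\[
\med(B'')-\med(B')\le u(w')-u(w)\le\int_{[w,w']}|\D u|\one_E\,ds .
\]
Here we used that $u$ is absolutely continuous on almost every segment contained in $\Om$. Integrating over these pairs and applying \eqref{segment}, we obtain \eqref{claim}.

{\bf Step 2.} Let $\eta$ be a cut-off function supported in $B_r(z)$, equal to $1$ on $\overline B$, with $|\D\eta|\le C/r$. The function $\phi=\eta\min(1,2(1-\psi)^+)$ has compact support in $\Om$, equals $1$ on $E$, and satisfies $\int|\D\phi|^{p'}\le Cr^{N-p'}$. Therefore
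\begin{equation}\label{onE}
\capa_\Om(E)\le Cr^{N-p'},\qquad\int_E|\D u|^p\le Cr^{N-p'}+\int_{B_r(z)}F .
\end{equation}
With \eqref{claim} and H\"older's inequality, this gives \eqref{osc1}. If $q>1$, \eqref{osc2} follows with $g=(MF)^{1/p}$.

{\bf Step 3.} Let $q=1$, and let $\mu$ be the measure $|\D u|^pdx$. By \eqref{H},
\[
\mu(E')\le A\capa_\Om(E')+\|F\|_1\qquad\text{for every compact }E'\subset\Om .
\]
Choose a maximal disjoint family of compact sets $E_j\subset\Om$ with $\mu(E_j)>2A\capa_\Om(E_j)$. The family is countable, since each $E_j$ has positive Lebesgue measure. Let $S$ be its union.

If $E'$ is a finite union of the $E_j$, subadditivity gives $A\capa_\Om(E')\le\frac12\mu(E')$, so that $\mu(E')\le2\|F\|_1$. Hence $\mu(S)\le2\|F\|_1$. By maximality, $\mu(E')\le2A\capa_\Om(E')$ for every compact $E'\subset\Om\setminus S$. By inner regularity and \eqref{onE}, it follows that $\mu(E\setminus S)\le Cr^{N-p'}$. Splitting the integral in \eqref{claim} over $E\setminus S$ and $E\cap S$, we get \eqref{osc2} with $g=M(|\D u|\one_S)$. Finally, $\|g\|_p\le C\mu(S)^{1/p}$.
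\end{proof}

The next lemma integrates this information along a curve. The difficulty is that $\delta$ is not Lipschitz: it can drop abruptly near a small piece of the boundary.

\begin{lemma}\label{curve}
Let $0<\nu<1$, let $u$ be continuous in $\Om$, and let $g\ge0$ be a Borel function. Assume that
\begin{equation}\label{hyp}
\osc(z,r)\le r^\nu+r\,g(z)\qquad\forall z\in\Om,\ r<\delta(z).
\end{equation}
Then, for every curve $\gamma\subset\Om$ from $x$ to $y$,
\[
|u(x)-u(y)|\le C_\nu\Big(|x-y|^\nu+\int_\gamma(\delta^{\nu-1}+g)\,ds\Big).
\]
\end{lemma}

\begin{proof}
We may assume $x\ne y$. Let $\gamma$ be defined on $[0,\ell]$, and set
\[
\rho=\delta^{\nu-1}+g,\qquad t_k=2^{-k}\ell,\qquad U_k(s)=\med\big(B_{t_k}(\gamma(s))\big).
\]

{\bf Step 1.} We call a closed dyadic interval $I\subset[0,\ell]$ of length $t_k$ \emph{good} if $\rho(z)<(6t_k)^{\nu-1}$ for some $z\in\gamma(I)$, and \emph{bad} otherwise. In the good case $6t_k<\delta(z)$, and \eqref{hyp} gives
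\begin{equation}\label{good}
\osc(z,6t_k)\le12\,t_k^\nu\le24\,t_{k+1}^\nu .
\end{equation}
Let $n_k$ be the number of bad intervals of length $t_k$. If $s$ belongs to a bad interval $I$, then $|I|^{\nu-1}\le6\rho(\gamma(s))$. Summing a geometric series, we obtain
\begin{equation}\label{bad}
\sum_{k\ge0}n_kt_k^\nu=\int_0^\ell\sum_{I\text{ bad},\ s\in I}|I|^{\nu-1}\,ds\le C_\nu\int_\gamma\rho\,ds .
\end{equation}

{\bf Step 2.} Let $[\,\cdot\,]_k$ denote truncation at the levels $\pm24\,t_k^\nu$, and define
\[
H_k(s,s')=[U_k(s')-U_k(s)]_k,\qquad V_k(s)=[U_{k+1}(s)-U_k(s)]_k .
\]
For a dyadic interval $I=[s,s']$ of length $t_k$ with midpoint $s''$, consider
\[
H_{k+1}(s,s'')+H_{k+1}(s'',s')-H_k(s,s')-V_k(s')+V_k(s).
\]
This quantity is always at most $120\,t_k^\nu$ in absolute value, and it vanishes if $I$ is good. Indeed, all the balls involved lie in $B_{3t_k}(z)$ and have radius at least $t_k/2$. By \eqref{good} no truncation is then active, and the terms cancel.

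Let $S_k$ be the sum of $H_k(s,s')$ over the dyadic intervals $[s,s']$ of length $t_k$. Summing over these intervals gives
\begin{equation}\label{sum1}
|S_{k+1}-S_k-V_k(\ell)+V_k(0)|\le120\,n_kt_k^\nu .
\end{equation}
Suppose now that $t_k\ge|x-y|$. Then $B_{t_k}(x)\cup B_{t_k}(y)\subset B_{3t_k}(z)$ for every $z\in\gamma([0,t_k])$. Distinguishing whether $[0,t_k]$ is good or bad, we find in the same way
\begin{equation}\label{sum2}
|H_{k+1}(0,\ell)-H_k(0,\ell)-V_k(\ell)+V_k(0)|\le96\,n_kt_k^\nu .
\end{equation}
Let $j$ be the first index with $t_j<|x-y|$. Since $S_0=H_0(0,\ell)$, inequalities \eqref{sum1} and \eqref{sum2} give $|S_j|\le24\,t_j^\nu+216\sum_{k<j}n_kt_k^\nu$. For $k\ge j$, \eqref{sum1} gives $|S_{k+1}-S_k|\le(48+120\,n_k)t_k^\nu$. In view of \eqref{bad},
\begin{equation}\label{Sk}
\sup_{k\ge j}|S_k|\le C_\nu\Big(|x-y|^\nu+\int_\gamma\rho\,ds\Big).
\end{equation}

{\bf Step 3.} For large $k$ we have $6t_k<\dist(\gamma,\partial\Om)$, so \eqref{hyp} applies with $r=6t_k$ at every point of $\gamma$. For each dyadic interval $[s,s']$ of length $t_k$ this yields
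\[
|U_k(s')-U_k(s)|\le6\,t_k^\nu+6\int_s^{s'}g(\gamma(t))\,dt .
\]
Truncation changes this increment by no more than the last term. Hence
\[
|U_k(\ell)-U_k(0)-S_k|\le6\int_\gamma g\,ds .
\]
Since $U_k(0)\to u(x)$ and $U_k(\ell)\to u(y)$, the conclusion follows from \eqref{Sk}.
\end{proof}

\begin{theorem}\label{upper}
Let $u\in\cH(A,F)$ with $F\in L^q(\Om)$. Then the conclusions of Theorem \ref{two}\,{\rm(i)} hold, with constants depending on $A$ instead of $\beta$. Moreover,
\begin{equation}\label{single}
|u(x)-u(y)|\le K\Big(|x-y|^\al+\inf_\gamma\int_\gamma\delta^{\al-1}ds\Big)\qquad\forall x,y\in\Om,
\end{equation}
where $K=K(N,p,q,A,\diam\Om,\|F\|_q)$.
\end{theorem}

\begin{proof}
The bound by $d_g$ follows from \eqref{osc2} and Lemma \ref{curve}, applied to $u/C$ with $\nu=\al_0$. If $q\ge N/p'$, Sobolev's inequality gives $\int F\phi^{p'}\le C\|F\|_{N/p'}\int|\D\phi|^{p'}$. Thus $u\in\cH(A+C\|F\|_{N/p'},0)$, and \eqref{osc1} allows us to take $g=0$.

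Finally, \eqref{osc1}, H\"older's inequality and $\delta\le\diam\Om$ give $\osc(z,r)\le Kr^\al$ for $r<\delta(z)$. Lemma \ref{curve} with $\nu=\al$ and $g=0$ then gives \eqref{single}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}\,{\rm(i)}]
Combine Lemma \ref{energy} and Theorem \ref{upper}.
\end{proof}

\section{Optimality of the estimates}

In this section the constants depend only on $N,p,\kappa$, unless otherwise stated. For a function $m\ge0$ and a vector field $G$, both in $C_c^\infty(\R^N)$, we set
\[
J(m,G)=\int_{\R^N}|G|^{p'}m^{1-p'} .
\]
Where $m=0$, the integrand is $0$ if $G=0$ and $+\infty$ otherwise. For some $c_p>0$,
\begin{equation}\label{legendre}
c_p\,J(m,G)=\sup_{\zeta\in L^\infty(\R^N;\R^N)}\int\big(\zeta\cdot G-|\zeta|^pm\big).
\end{equation}
In particular, $J$ is subadditive and positively homogeneous of degree one.

\subsection{The capacitary Hardy inequality}

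The following lemma is a form of the known inequality mentioned in the introduction \cite{CXYYZ,CFXYYZ,Ha}. In the proof we use Trudinger's weak Harnack inequality \cite[Theorem 1.2]{Tr}: if $1<s<N$, and $w\in W^{1,s}_{\rm loc}(\R^N)$ is bounded, nonnegative and satisfies $-\Delta_sw+r^{-s}w^{s-1}\ge0$, then for concentric balls
\begin{equation}\label{harnack}
r^{-N}\int_{B_{2r}}w^\sigma\le C(N,s,\sigma)\Big(\essinf_{B_r}w\Big)^\sigma,\qquad0<\sigma<\frac{N(s-1)}{N-s}.
\end{equation}
Here $\Delta_sw=\dive(|\D w|^{s-2}\D w)$.

\begin{lemma}\label{hardy}
For every nonnegative $m\in C_c^\infty(\Om)$,
\[
\int_\Om m\,\delta^{-p'}\le C\,J(m,\D m).
\]
\end{lemma}

\begin{proof}
Write $s=p'$. We first prove that, for every compact $E\subset\Om$,
\begin{equation}\label{capcond}
\int_E\delta^{-s}\le C\capa_\Om(E).
\end{equation}
For $t>0$, let $e(t)$ be the minimum of
\[
\frac1s\int|\D\psi|^s+t^{-s}\int_E(1-\psi)
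\]
over $\psi\in W_0^{1,s}(\Om)$ with $0\le\psi\le1$, and let $\psi_t$ be a minimizer. We have $0\le e(t)\le\capa_\Om(E)$. Using $\psi_t$ as a competitor for $e(2t)$, we find
\[
e(t)-e(2t)\ge(1-2^{-s})\,t^{-s}\int_E(1-\psi_t).
\]
Therefore
\begin{equation}\label{tele}
\sum_{t\in2^{\mathbb Z}}t^{-s}\int_E(1-\psi_t)\le C\capa_\Om(E).
\end{equation}
Comparing $\psi_t$ with $(\psi_t-\eps\zeta)^+$, where $0\le\zeta\in C_c^\infty(\R^N)$, we also see that $-\Delta_s\psi_t\le t^{-s}$ in the whole of $\R^N$.

Let $z\in\Om$ and suppose that $r=\delta(z)\le t$. Set $k=(r/t)^{s/(s-1)}$ and $w=1-\psi_t+k$. Then $k\le w\le2$ and $-\Delta_sw+r^{-s}w^{s-1}\ge0$. Let $\eta$ be a cut-off function supported in $B_{2r}(z)$, equal to $1$ near $\overline B_r(z)$, with $|\D\eta|\le C/r$. We test with $w^{-\sigma}\eta^s$, where $\sigma=\frac{s-1}2$. Young's inequality gives
\[
\int|\D w|^sw^{-\sigma-1}\eta^s\le Cr^{-s}\int_{B_{2r}(z)}w^\sigma .
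\]
Approximating $\psi_t$ by functions in $C_c^\infty(\Om)$, we may use $\eta w$ to estimate the capacity of $\overline B_r(z)\setminus\Om$. Since $w\le2$, we obtain
\[
\kappa r^{N-s}\le\int|\D(\eta w)|^s\le Cr^{-s}\int_{B_{2r}(z)}w^\sigma .
\]
By \eqref{harnack}, $w\ge c_0>0$ a.e.\ in $B_r(z)$. Hence there is $\Lambda=\Lambda(N,p,\kappa)\ge1$ such that $1-\psi_t\ge c_0/2$ a.e.\ in $B_{\delta(z)}(z)$ whenever $t\ge\Lambda\delta(z)$. Countably many of these balls cover $\{\Lambda\delta\le t\}$, so $1-\psi_t\ge c_0/2$ a.e.\ in this set. Inserting this into \eqref{tele} proves \eqref{capcond}.

We conclude by Maz'ya's truncation argument. For $j\in\mathbb Z$, apply \eqref{capcond} to $\{m\ge2^j\}$, and estimate the capacity by means of $\min(1,(2^{1-j}m-1)^+)$. This gives
\[
\int m\,\delta^{-s}\le C\sum_j2^{j(1-s)}\int_{\{2^{j-1}<m<2^j\}}|\D m|^s\le CJ(m,\D m).\qedhere
\]
\end{proof}

\subsection{An estimate for the adjoint equation}

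The duality argument will bound $J(m,G)$ for solutions of an equation of Fokker--Planck type, whereas Lemma \ref{hardy} requires a bound on $J(m,\D m)$. For the exponent $2$ and in the absence of sources, one passes from the first to the second by testing with $\log m$, as in Bogachev and R\"ockner \cite{BR}. We apply that idea to a regularization of $m$, and control the remainder by singular integrals.

\begin{lemma}\label{adjoint}
Let $\eta\in C_c^\infty(\R^N)$ be even and nonnegative with $\int\eta=1$, and let $\sigma=\eta(\cdot-x)-\eta(\cdot-y)$. Let $m_i\ge0$ and $G_i$, $i=1,2$, be smooth and compactly supported, and assume that in $\R^N$
\[
-\Delta m_1-\dive G_1=\sigma,\qquad-\Delta m_2-\dive G_2=-\sigma,\qquad\tfrac12m_1\le m_2\le2m_1 .
\]
Then, with $C=C(N,p)$,
\[
J(m_1,\D m_1)\le C\big(J(m_1,G_1)+J(m_2,G_2)+|x-y|^{\al_0}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $m_1\not\equiv0$ and that the right-hand side is finite, so that $G_i=b_im_i$ a.e. Let $\Theta(t)=\min(t,t^2)$ and $\omega(t)=\min(1,t^\vartheta)$, where $\vartheta=\frac{1+\al_0}2$. We will prove that, for every $\tau>0$,
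\begin{equation}\label{distr}
\int_{\{|\D m_1|>\tau m_1\}}m_1\le C\Big(\sum_i\int\Theta\Big(\frac{|b_i|}\tau\Big)m_i+\frac{\omega(\tau|x-y|)}{\tau^2}\Big).
\end{equation}
The lemma follows on multiplying by $\tau^{p'-1}$ and integrating over $(0,\infty)$. The resulting integrals converge because $1<p'<2$ and $\vartheta>2-p'$.

Replacing $m_i,G_i,\eta,x,y$ by $\tau^{2-N}m_i(\cdot/\tau)$, $\tau^{1-N}G_i(\cdot/\tau)$, $\tau^{-N}\eta(\cdot/\tau)$, $\tau x$, $\tau y$, we reduce \eqref{distr} to the case $\tau=1$. Set
\[
\cE=\sum_i\int\Theta(|b_i|)m_i+\omega(|x-y|).
\]

{\bf Step 1.} Let $P(z)=c\,e^{-|z|}$ with $\int P=1$, and set $\mu_i=P*m_i>0$ and $v_i=\D\log\mu_i$. Then $|v_i|\le1$ and $\frac12\le\mu_1/\mu_2\le2$. We convolve the equation for $m_i$ with $P$, multiply by $\log\mu_i$ and add. Integration by parts is justified by exponential decay, and gives
\[
\sum_i\int\mu_i|v_i|^2=-\sum_i\int(P*G_i)\cdot v_i+h(x)-h(y),\qquad h=\eta*P*\log\frac{\mu_1}{\mu_2}.
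\]
Since $|h|\le\log2$ and $|\D h|\le2$, we have $|h(x)-h(y)|\le2\omega(|x-y|)$. Next, $tV\le\Theta(t)+\frac12V^2$ for $t\ge0$ and $0\le V\le1$, and $(P*|v_i|)^2\le P*|v_i|^2$. Therefore
\[
\int|P*G_i|\,|v_i|\le\int m_i|b_i|\,(P*|v_i|)\le\int\Theta(|b_i|)m_i+\frac12\int\mu_i|v_i|^2 .
\]
From now on we consider only $i=1$ and drop the index. We have shown that
\begin{equation}\label{fisher}
\int\frac{|\D\mu|^2}\mu\le4\cE .
\end{equation}

{\bf Step 2.} Let $W$ be the radial function which vanishes at infinity and satisfies
\[
W'(r)=-\frac1{|\partial B_r|}\int_{\{|z|>r\}}P .
\]
Then $W*(-\Delta m)=m-P*m$. Moreover $W\in L^1(\R^N)$ and
\begin{equation}\label{kernel}
|\D W(z)|+|z|\,|D^2W(z)|\le C|z|^{1-N}e^{-3|z|/4}.
\end{equation}
Writing $\cL G=\dive(W*G)$ and $\cT G=\D\cL G$, we have
\begin{equation}\label{repr}
m-\mu=W*\sigma+\cL G,\qquad\D m=\D\mu+\D W*\sigma+\cT G .
\end{equation}
By \eqref{kernel}, translating $W$ or $\D W$ by a vector of length $t\le1$ changes it by at most $Ct\log(e/t)$ in $L^1$. Hence
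\begin{equation}\label{source}
\|W*\sigma\|_1+\|\D W*\sigma\|_1\le C\omega(|x-y|)\le C\cE .
\end{equation}

The operator $\cL$ is bounded on $L^1$. The operator $\cT$ is a matrix of second order Riesz transforms applied to $G-P*G$. It is therefore bounded on $L^2$ and of weak type $(1,1)$, and its kernel away from the diagonal is $D^2W$. Since $\log\mu$ is $1$-Lipschitz,
\[
\big|(\mu(z')/\mu(z))^{1/2}-1\big|\le e^{|z-z'|/2}-1 .
\]
Thus, by \eqref{kernel}, the kernels of $\mu^{-1/2}\cL\mu^{1/2}$ and of $\mu^{-1/2}\cT\mu^{1/2}-\cT$ are bounded by the integrable function $C|z-z'|^{1-N}e^{-|z-z'|/4}$. For bounded vector fields $X$ with compact support, it follows that
\begin{equation}\label{L2}
\int\frac{|\cL X|^2+|\cT X|^2}\mu\le C\int\frac{|X|^2}\mu .
\end{equation}
We also have
\begin{equation}\label{L1}
\int_{\{|\cT X|>\mu/8\}}\mu\le C\|X\|_1 .
\end{equation}
To see this, partition $\R^N$ into unit cubes $Q$. On each $Q$ the function $\mu$ is comparable to a constant, and
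\[
|\cT X|\le|\cT(X\one_{3Q})|+R,\qquad R=\big(|D^2W|\one_{\{|z|\ge1\}}\big)*|X| .
\]
By the weak type $(1,1)$ estimate and Chebyshev's inequality, the contribution of $Q$ to the left-hand side of \eqref{L1} is at most $C\int_{3Q}|X|+16\int_QR$. Summing over $Q$ proves \eqref{L1}.

{\bf Step 3.} Let $Y=\{|m-\mu|>\mu/2\}$. For $\eps\in(0,1)$ to be chosen, write $G=G'+G''$, where $G'=G$ on $\{|b|\le\eps\}\setminus Y$ and $G'=0$ elsewhere. Then
\begin{equation}\label{split}
\int\frac{|G'|^2}\mu\le\frac32\,\cE,\qquad\|G''\|_1\le\frac\cE\eps+\eps\int_Ym .
\end{equation}
On $Y$ we have $m\le3|m-\mu|$. At a point of $Y$, by \eqref{repr}, either
\[
|m-\mu|\le2\big(|\cL G''|+|W*\sigma|\big),
\]
or $|\cL G'|\ge\frac12|m-\mu|\ge\mu/4$. In the second case $|m-\mu|\le8|\cL G'|^2/\mu$. Using \eqref{source}, \eqref{L2} and \eqref{split}, we obtain
\[
\int_Ym\le C\cE+C\|G''\|_1\le\frac C\eps\,\cE+C\eps\int_Ym .
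\]
We fix $\eps=\eps(N,p)$ so small that the last term can be absorbed. Then
\begin{equation}\label{Y}
\int_Ym+\|G''\|_1\le C\cE .
\end{equation}

Outside $Y$ we have $\mu/2\le m\le3\mu/2$. If in addition $|\D m|>m$, then by \eqref{repr} one of $|\D\mu|$, $|\D W*\sigma|$, $|\cT G'|$, $|\cT G''|$ exceeds $\mu/8$. The integral of $\mu$ over each of these four sets is at most $C\cE$. For the first three this follows from Chebyshev's inequality together with \eqref{fisher}, \eqref{source}, \eqref{L2} and \eqref{split}. For the last one it follows from \eqref{L1} and \eqref{Y}. Adding $\int_Ym$, we obtain \eqref{distr} with $\tau=1$.
\end{proof}

\subsection{Subsolutions with large oscillation}

\begin{proof}[Proof of Theorem \ref{two}\,{\rm(ii)}]
Let $f=g^p$ and $x\ne y$. Let $D$ be the supremum of $|u(x)-u(y)|$ over all subsolutions of \eqref{lap}. It is finite by the interior estimates following \eqref{morrey}. The function $c_0|z-y|^{\al_0}$, with $c_0\al_0=(N-p')^{1/(p-1)}$, solves $-\Delta u+|\D u|^p=0$ in the sense of distributions (see \cite[Remark 3.2]{DP}). Hence
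\begin{equation}\label{radial}
D\ge c_0|x-y|^{\al_0}>0 .
\end{equation}
We have to prove that $d_g(x,y)\le CD$.

{\bf Step 1.} Let $\Om_j\Subset\Om$ be an increasing sequence of domains which contain $x,y$ and exhaust $\Om$. Let $\eta_j$ be an even mollifier supported in $B_{\eps_j}(0)$, where $\eps_j<\dist(\Om_j,\partial\Om)$ and $\eps_j\to0$. Set $f_j=\eta_j*f+\eps_j$. We claim that, for large $j$, every $u\in C^\infty(\R^N)$ satisfies
\begin{equation}\label{smooth}
-\Delta u+|\D u|^p<f_j\ \text{ on }\overline\Om_j\quad\Longrightarrow\quad|u(x)-u(y)|<2D .
\end{equation}
Otherwise, there are counterexamples $u_j$ for infinitely many $j$, and we may assume $u_j(x)=0$. By the interior estimates, a subsequence converges locally uniformly, and weakly in $W^{1,p}_{\rm loc}(\Om)$, to some $u$. Since $f_j\to f$ in $L^q(\Om)$, weak lower semicontinuity shows that $u$ satisfies \eqref{lap}. But $|u(x)-u(y)|\ge2D>D$, a contradiction.

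{\bf Step 2.} Fix a large $j$. In the space $C(\overline\Om_j)\times C(\overline\Om_j;\R^N)$ consider
\begin{align*}
\mathcal C&=\big\{(\varphi,\xi):\ \varphi+|\xi|^p<f_j\text{ on }\overline\Om_j\big\},\\
\mathcal A&=\big\{(-\Delta u,\D u):\ u\in C^\infty(\R^N),\ u(x)-u(y)=2D\big\}.
\end{align*}
The set $\mathcal C$ is open, convex and contains the origin. The set $\mathcal A$ is an affine subspace, disjoint from $\mathcal C$ by \eqref{smooth}. By the Hahn--Banach theorem, some continuous linear functional equals $2D$ on $\mathcal A$ and is less than $2D$ on $\mathcal C$. We represent it by a measure $\hat m$ and a vector measure $\hat G$ on $\overline\Om_j$. By linearity,
\begin{equation}\label{dual1}
-\int\Delta u\,d\hat m+\int\D u\cdot d\hat G=u(x)-u(y)\qquad\forall u\in C^\infty(\R^N).
\end{equation}
Since $\mathcal C$ is stable under decreasing $\varphi$, we have $\hat m\ge0$. Moreover, for every continuous $\xi$,
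\begin{equation}\label{dual2}
\int(f_j-|\xi|^p)\,d\hat m+\int\xi\cdot d\hat G\le2D .
\end{equation}

Let $m=\eta_j*\hat m$, $G=\eta_j*\hat G$ and $\sigma=\eta_j(\cdot-x)-\eta_j(\cdot-y)$. These are smooth and compactly supported in $\Om$. In \eqref{dual2} we take $\xi=\eta_j*\zeta$ and use $|\xi|^p\le\eta_j*|\zeta|^p$. From \eqref{dual1} and \eqref{legendre} we obtain
\[
-\Delta m-\dive G=\sigma,\qquad\int fm+c_pJ(m,G)\le2D .
\]
Exchanging $x$ and $y$ gives a pair $(\tilde m,\tilde G)$ with the same bound and with source $-\sigma$. The pairs
\[
(m_1,G_1)=(2m+\tilde m,\,2G+\tilde G),\qquad(m_2,G_2)=(m+2\tilde m,\,G+2\tilde G)
\]
satisfy the assumptions of Lemma \ref{adjoint}. That lemma, together with \eqref{radial}, the subadditivity of $J$ and Lemma \ref{hardy}, gives
\begin{equation}\label{all}
J(m_1,G_1)+J(m_1,\D m_1)+\int(\delta^{-p'}+f)\,m_1\le CD .
\end{equation}

{\bf Step 3.} Let $\rho=\delta^{1-p'}+g\in L^{pq}_{\rm loc}(\Om)$, and let $v(z)$ be the infimum of $\int_\gamma\rho\,ds$ over the curves $\gamma\subset\Om$ from $y$ to $z$. For nearby points $z,z'$, average the integral of $\rho$ along $[z,w]\cup[w,z']$ over $w\in B=B_{|z-z'|}(z)$. Since $pq>N$, the average is at most
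\[
C\int_B\rho(w)\big(|w-z|^{1-N}+|w-z'|^{1-N}\big)dw\le C(N,p,q)\|\rho\|_{L^{pq}(B)}|z-z'|^{1-\frac N{pq}} .
\]
Hence $v$ is finite and continuous. Also $|v(z)-v(z')|\le\int_{[z,z']}\rho\,ds$ for every segment in $\Om$. Thus $v\in W^{1,1}_{\rm loc}(\Om)$, and each partial derivative of $v$ is bounded by $\rho$ a.e.

We test the equation for $m_1$ with $v$. Young's inequality and \eqref{all} yield
\begin{align*}
(\eta_j*v)(x)-(\eta_j*v)(y)&=\int\D v\cdot(\D m_1+G_1)\\
&\le C\Big(\int\rho^pm_1+J(m_1,\D m_1)+J(m_1,G_1)\Big)\le CD .
\end{align*}
Letting $j\to\infty$, we get $v(x)\le CD$. Together with \eqref{radial}, this proves that $d_g(x,y)\le CD$.
\end{proof}

\section{Global H\"older continuity}

\begin{proof}[Proof of Theorem \ref{main}]
We denote by $[u]_\theta$ the least constant $K$ in \eqref{holder}. It is clear that (a) implies (b).

{\bf Step 1: (b) implies (c) and (d).} We first show that $[u]_\theta$ is bounded uniformly over all subsolutions of \eqref{lap} with $f\ge0$ and $\|f\|_q\le1$. If not, there are such pairs $(u_n,f_n)$, $n\ge1$, with $[u_n]_\theta\ge4^n$ and $u_n(x_0)=0$ at a fixed point $x_0$. For $\tau\in\{0,1\}^{\mathbb N}$, the series
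\[
u_\tau=\sum_n\tau_n2^{-n}u_n
\]
converges locally uniformly and in $W^{1,p}_{\rm loc}(\Om)$, by the interior estimates. By convexity, $u_\tau$ satisfies \eqref{lap} with $f=\sum_n2^{-n}f_n\in L^q(\Om)$. The function $\tau\mapsto[u_\tau]_\theta$ is lower semicontinuous in the product topology, and it is finite by (b). By Baire's theorem, it is bounded by some $K$ on a set obtained by fixing finitely many coordinates. Changing only $\tau_n$, for large $n$, we get $2^{-n}[u_n]_\theta\le2K$. This is a contradiction.

Theorem \ref{two}\,(ii) now gives $L>0$ such that
\begin{equation}\label{dg}
d_g(x,y)<L|x-y|^\theta\qquad\text{whenever }x\ne y,\ \|g\|_{pq}\le1 .
\end{equation}
The choice $g=0$ gives (d). For this choice the argument only needs $f_n=0$, so (d) follows from (b) with $f=0$.

Let $t=L|x-y|^\theta$. If $\Mod_{pq}\Gamma(x,y,t)<t^{-pq}$, there is $g\ge0$ with $\|g\|_{pq}\le1$ and $\int_\gamma g\,ds\ge t$ for all $\gamma\in\Gamma(x,y,t)$. Every other curve from $x$ to $y$ satisfies $\int_\gamma\delta^{1-p'}ds>t$. Hence $d_g(x,y)\ge t$, which contradicts \eqref{dg}. This proves (c).

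{\bf Step 2: (c) implies (a), and so does (d) if $q\ge N/p'$.} Assume (c), and let again $t=L|x-y|^\theta$. By the definition of the modulus, every Borel function $g\ge0$ satisfies
\[
\inf_{\gamma\in\Gamma(x,y,t)}\int_\gamma g\,ds\le t\,\|g\|_{pq}.
\]
Therefore $d_g(x,y)\le|x-y|^{\al_0}+(1+\|g\|_{pq})\,t$. Under (d), the same bound holds for $g=0$. In either case, since $\theta\le\al_0$, Theorem \ref{upper} gives
\begin{equation}\label{class}
[w]_\theta\le K\big(N,p,q,\theta,\Om,A,\|F\|_q\big)\qquad\forall w\in\cH(A,F),\ F\in L^q(\Om).
\end{equation}
Let $u$ be a subsolution of \eqref{ineq}. By Lemma \ref{energy}, \eqref{class} applies to $\Phi(u)$. Thus $\Phi(u)$ is bounded, and so is $u$. Consequently $(f-\la u)^+\in L^q(\Om)$, and \eqref{class} applies to $u$ itself with $F=1+2(f-\la u)^+$. This proves (a).
\end{proof}

For every $q$ there is a sufficient condition which involves a single curve.

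\begin{corollary}\label{suff}
Assume that any two points $x,y\in\Om$ are joined by a curve $\gamma\subset\Om$ with
\begin{equation}\label{capGM}
\int_\gamma\delta^{\al-1}ds\le L|x-y|^\al .
\end{equation}
Then statement {\rm(a)} of Theorem \ref{main} holds with $\theta=\al$. If $q\ge N/p'$, condition \eqref{capGM} is also necessary.
\end{corollary}

\begin{proof}
Estimate \eqref{single} gives \eqref{class} with $\theta=\al$, and we conclude as above. If $q\ge N/p'$, then $\al=\al_0$ and \eqref{capGM} is condition (d).
\end{proof}

Since $\delta\ge\dist(\cdot,\partial\Om)$, condition \eqref{capGM} follows from \eqref{GM}. The latter holds in all uniform domains \cite{GM}, and in particular in all Lipschitz domains.

Statement (a) does not involve $\kappa$. In the applications below we may therefore take $\kappa$ as small as we wish.

\begin{corollary}\label{plane}
Let $\Om\subset\R^2$ be bounded and simply connected, and let $q\ge2/p'$. Then statement {\rm(a)} of Theorem \ref{main} holds with $\theta=\frac{p-2}{p-1}$ if and only if $\Om$ is a $W^{1,p}$-extension domain.
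\end{corollary}

\begin{proof}
Let $z\in\Om$ and $d=\dist(z,\partial\Om)$. The set $\overline B_{2d}(z)\setminus\Om$ contains a continuum of diameter at least $d$. Since $p'>1$, its capacity is at least $c(p)\,d^{2-p'}$. Thus $d\le\delta(z)\le2d$ for small $\kappa$, and condition (d) is equivalent to \eqref{GM} with $\al=\frac{p-2}{p-1}$. By the theorem of Buckley--Koskela \cite{BK} and Shvartsman \cite[Theorem 1.2]{Sh}, for $p>2$ this condition characterizes the $W^{1,p}$-extension domains among bounded finitely connected plane domains.
\end{proof}

\begin{remark}
Consider the cusp $\Om=\{(z',z_N):|z'|<z_N^\sigma,\ 0<z_N<1\}$, with $\sigma\ge1$, and let $q\ge N/p'$. For small $\kappa$, $\delta$ is comparable to $\dist(\cdot,\partial\Om)$. Every curve from height $t_1$ to height $t_2$, where $t_1<t_2\le\frac12$, therefore satisfies
\[
\int_\gamma\delta^{-\frac1{p-1}}ds\ge c\int_{t_1}^{t_2}t^{-\frac\sigma{p-1}}dt,
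\]
and the axis attains this bound up to a constant. If $|x-y|\le\max(x_N,y_N)^\sigma$, the points $x,y$ can be joined at cost $C|x-y|^{\al_0}$. Otherwise, each of them can be joined to the axis at that cost.

Hence, for $\sigma<p-1$, all subsolutions are H\"older continuous in $\overline\Om$ with exponent $1-\frac\sigma{p-1}$, and this exponent is optimal. For $\sigma\ge p-1$, there are unbounded subsolutions of $-\Delta u+|\D u|^p\le0$.
\end{remark}

\begin{remark}\label{holes}
The capacitary distance cannot be replaced by the Euclidean one. For $k\ge3$, let $\eps_k=4^{-k^2}$, and let $Z_k$ be a maximal $\eps_k$-separated subset of the shell $\Sigma_k=\{4^{-k}\le|z|\le2\cdot4^{-k}\}$. Let $\Om$ be obtained from $\Om_0=B_1(0)\setminus\{0\}$ by removing the closed balls of radius $r_k\le\eps_k/4$ centered at the points of $Z_k$. For a curve crossing $\Sigma_k$, the integral in \eqref{GM} is at least $4^{-k}\eps_k^{\al-1}$, which tends to infinity. So \eqref{GM} fails for every choice of the radii.

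If $r_k=\eps_k/4$, then $\delta\le2\eps_k$ in $\Sigma_k\cap\Om$ for small $\kappa$. Condition (d) then fails even for $\theta=0$, and there are unbounded subsolutions.

Suppose instead that $r_k\in(0,\eps_k/8]$ is so small that the union of the holes of the $k$-th generation has capacity less than $\kappa(\eps_k/8)^{N-p'}$. Then $\delta\ge\frac18\dist(\cdot,\partial\Om_0)$ outside the balls $B_{\eps_k/4}(z)$, $z\in Z_k$. The domain $\Om_0$ and the disjoint annuli $B_{\eps_k/2}(z)\setminus\overline B_{r_k}(z)$ satisfy \eqref{GM} with a common constant. We use the curves of $\Om_0$, diverted along the spheres $\partial B_{\eps_k/4}(z)$, and the curves of the annuli for endpoints close to a hole. This gives \eqref{capGM}, so all subsolutions are $\al$-H\"older continuous in $\overline\Om$.
\end{remark}

\end{document}
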